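\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Recognizing tiles of the integers in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A finite nonempty set $A\subset\Z$ is a {\em tile} if $\Z$ can be partitioned into translates of $A$. We are concerned with the cost of deciding whether a given set is a tile. The set will be presented as a disjoint union of intervals,
\begin{equation}\label{input}
A=\Z\cap\big([a_1,b_1)\cup\dots\cup[a_r,b_r)\big),
\end{equation}
with integer endpoints $a_j<b_j$ written in binary. We write $s$ for the total length of the input, $L$ for the number of binary digits of $\max b_j-\min a_j$, and $m$ for $|A|$. A list of $m$ integers is the case $r=m$. In general $m$ may be exponentially large in $s$.

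After a translation we may suppose that $\min A=0$. Put $A(x)=\sum_{a\in A}x^a$, and let $\Phi_d$ be the $d$-th cyclotomic polynomial. For a prime $p$ let
\[
S_p=\{\alpha\ge1:\ \Phi_{p^\alpha}(x)\mid A(x)\},
\]
and let $e_p$ be the exponent of $p$ in $m$. Since $\Phi_{p^\alpha}(1)=p$ and $A(1)=m$, we always have $|S_p|\le e_p$. Coven and Meyerowitz \cite{CM} introduced two conditions, which in this notation read as follows.

\medskip
{\it (T1) $|S_p|=e_p$ for every prime $p$.}

\medskip
{\it (T2) $\Phi_d(x)\mid A(x)$ whenever $d=p_1^{\alpha_1}\cdots p_j^{\alpha_j}>1$, where the $p_i$ are distinct primes and $\alpha_i\in S_{p_i}$.}
\medskip

\noindent They proved that the two conditions together imply that $A$ is a tile, and that every tile satisfies (T1). A recent preprint of Prajapati \cite[Theorem 1]{Pr} proves that every tile satisfies (T2). We use the resulting statement without further comment: {\em $A$ is a tile if and only if (T1) and (T2) hold.} Independently of \cite{Pr}, our algorithms decide whether (T1) and (T2) hold.

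Newman's periodicity theorem \cite{New} gives an algorithm that is exponential in the diameter of $A$. Kolountzakis and Matolcsi \cite{KM} showed that (T1) and (T2) can be checked in time polynomial in the diameter. For sets given as lists, the preprint \cite{T} gives a much faster test. It examines the orders $d$ in (T2) one at a time, and its running time consequently contains the factor $\tau(m^2)$, where $\tau$ is the divisor function. It is asked in \cite{T} whether $\Ot(s+mL)$ bit operations suffice. Here $\Ot(T)$ stands for $O(T\log^C(T+2))$ with an absolute constant $C$.

For inputs of the form (\ref{input}) there are further difficulties. We cannot list $A$, we do not know how to factor $m$ in polynomial time, and the number $\tau(m)-1$ of divisibilities in (T2) need not be polynomial in $s$. To our knowledge, no polynomial-time algorithm was known for such inputs.

We show that the bound asked for in \cite{T} is attained by a randomized algorithm with one-sided error, and that $m$ may be replaced in it by the number of intervals.

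\begin{theorem}\label{random}
There is a randomized algorithm which, given $A$ as in (\ref{input}), uses $\Ot(s+rL)$ bit operations, always accepts if $A$ is a tile, and rejects with probability at least $1/2$ if it is not.
\end{theorem}

Running the algorithm $j$ times reduces the probability of error to $2^{-j}$. Without randomness we lose at most a factor $r^{o(1)}$. Let $\omega(m)$ be the number of distinct prime factors of $m$.

\begin{theorem}\label{determ}
There is a deterministic algorithm which decides whether the set (\ref{input}) is a tile in $\Ot(s+rL+\kappa r\log m)$ bit operations, where
\[
\kappa=\min\Big\{2^{\omega(m)},\ 2^{(1+o(1))\log r/\log\log r}\Big\}
\]
and $o(1)$ refers to $r\to\infty$. In particular the problem is in {\rm P}, and is solved in $\Ot(s+r^{1+o(1)}L)$ bit operations. For a list of $m$ integers the cost is $\Ot(s+mL+2^{\omega(m)}m)$.
\end{theorem}

For deterministic algorithms this answers the question of \cite{T} whenever $2^{\omega(m)}\le L(\log m)^{O(1)}$, for instance when $\omega(m)=O(\log\log m)$. We do not know whether $\kappa$ can be removed deterministically for all $m$.

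Two remarks explain the scope of these results. First, in a tiling of the real line by translates of $\bigcup[a_j,b_j)$, consecutive intervals abut, so all the translations are congruent modulo 1. The theorems therefore also decide whether a finite union of intervals with integer endpoints tiles the line. Second, when $A$ is a tile the algorithms find
\begin{equation}\label{period}
N=\prod_{p\mid m}p^{\max S_p},
\end{equation}
which by \cite{CM} is the least period of a tiling by $A$.

Both algorithms rest on replacing all the divisibilities in (T2) by one polynomial identity with $2r$ terms. Put $n=2r$. Let $t_1,\dots,t_n$ be the endpoints in (\ref{input}), with signs $\eps_i=1$ for the $b_j$ and $\eps_i=-1$ for the $a_j$, so that
\[
P(x):=\sum_{i=1}^n\eps_ix^{t_i}=(x-1)A(x).
\]
Let $\cP$ be the set of primes $p\le r$ that divide $m$, and let $M=m/\prod_{p\in\cP}p^{e_p}$. We introduce an indeterminate $X_u$ for each residue $u$ modulo $M$, and an indeterminate $Y_{q,u}$ for each prime power $q$ and each residue $u$ modulo $q$. For $p\in\cP$ and $t\in\Z$ set
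\[
W_p(t)=1+\sum_{\alpha\in S_p}\big(Y_{p^\alpha,\,t}-Y_{p^\alpha,\,t+p^{\alpha-1}}\big).
\]

\begin{theorem}\label{identity}
The set $A$ is a tile if and only if $|S_p|=e_p$ for all $p\in\cP$ and the polynomial
\begin{equation}\label{F}
F=\sum_{i=1}^n\eps_i\,X_{t_i}\prod_{p\in\cP}W_p(t_i)
\end{equation}
is identically zero.
\end{theorem}

Several of our tools come from work on deciding whether a sparse polynomial is divisible by a {\em single} $\Phi_d$. Multiplication by $\prod_{p\mid d}(1-x^{d/p})$, which lies behind the definition of $W_p$, is used for that purpose by Filaseta and Schinzel \cite{FS}. Cheng, Tarasov and Vyalyi \cite{CTV} solved that problem in deterministic polynomial time. We borrow from them the ideas of treating the large primes together without factoring, and of eliminating small primes by subtracting a residue class with the fewest terms. Here these ideas are applied to all the orders in (T2) at once, and eliminating a prime at most doubles the number of terms, however large $S_p$ is.

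\section{Proof of Theorem \ref{identity}}

For $d>1$, the polynomial $\Phi_d$ divides $A(x)$ if and only if it divides $P(x)$. For a prime power $q$ write
\[
\sigma_q(u)=\sum_{i:\ t_i\equiv u\ (\mathrm{mod}\ q)}\eps_i .
\]

\begin{lemma}\label{primepower}
Let $q=p^\alpha$ with $\alpha\ge1$.

(a) We have $\alpha\in S_p$ if and only if $\sigma_q(u)=\sigma_q(u+q/p)$ for all $u$.

(b) If $p>r$ and $\alpha\in S_p$, then $\{1,\dots,\alpha\}\subset S_p$.
\end{lemma}

\begin{proof}
Since $x^q-1=(x^{q/p}-1)\Phi_q(x)$, we have $\Phi_q\mid P$ if and only if $(x^{q/p}-1)P(x)\equiv0$ modulo $x^q-1$. Comparing coefficients gives (a).

Suppose that $\alpha\in S_p$ and $\sigma_q(u)\ne0$ for some $u$. By (a), the function $\sigma_q$ takes this nonzero value on $p$ different residue classes. Hence at least $p$ of the signs $\eps_i$ are equal. There are exactly $r$ signs of each kind, so $p\le r$. Thus if $p>r$, then $\sigma_q$ vanishes identically and $x^q-1$ divides $P(x)$. This proves (b).
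\end{proof}

Let $\mathcal D$ be the set of products $d=q_1\cdots q_j$, where $q_\ell=p_\ell^{\alpha_\ell}$, the $p_\ell$ are distinct primes of $\cP$, and $\alpha_\ell\in S_{p_\ell}$. We include the empty product $d=1$.

\begin{lemma}\label{fourier}
We have $F=0$ if and only if
\begin{equation}\label{alldiv}
\Phi_{de}(x)\mid A(x)\quad\hbox{for all } d\in\mathcal D \hbox{ and } e\mid M \hbox{ with } de>1 .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the product in (\ref{F}) gives $F=\sum_{d\in\mathcal D}F_d$, where
\[
F_d=\sum_{i=1}^n\eps_iX_{t_i}\prod_{\ell=1}^j\big(Y_{q_\ell,\,t_i}-Y_{q_\ell,\,t_i+q_\ell/p_\ell}\big).
\]
A monomial of $F_d$ determines $d$. Hence $F=0$ if and only if every $F_d=0$.

The polynomial $F_d$ is a multilinear form in the vectors $(X_u)_u$ and $(Y_{q_\ell,u})_u$, $1\le\ell\le j$. The characters of a finite cyclic group form a basis for the functions on it. Therefore $F_d=0$ if and only if $F_d$ vanishes under every substitution
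\[
X_u=\eta^u,\qquad Y_{q_\ell,u}=\xi_\ell^u,\qquad\hbox{where }\eta^M=1,\ \ \xi_\ell^{q_\ell}=1 .
\]
The value of $F_d$ under this substitution is
\[
P(\eta\xi_1\cdots\xi_j)\prod_{\ell=1}^j\big(1-\xi_\ell^{q_\ell/p_\ell}\big).
\]
The product on the right is nonzero exactly when each $\xi_\ell$ has order $q_\ell$. The numbers $M,q_1,\dots,q_j$ are pairwise coprime, so under this restriction $\eta\xi_1\cdots\xi_j$ runs through all roots of unity of the orders $de$ with $e\mid M$. Since $P(1)=0$, the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{identity}.}
Suppose first that $A$ is a tile. By (T1) we have $|S_p|=e_p$ for all $p$. Every prime factor $p$ of $M$ exceeds $r$, so Lemma \ref{primepower}(b) gives
\begin{equation}\label{initial}
S_p=\{1,\dots,e_p\}\quad\hbox{for all } p\mid M .
\end{equation}
We also have $S_p=\emptyset$ for $p\nmid m$. Given (\ref{initial}), the orders in (T2) are therefore exactly those in (\ref{alldiv}). Hence $F=0$ by Lemma \ref{fourier}.

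Conversely, suppose that $F=0$ and that $|S_p|=e_p$ for all $p\in\cP$. Taking $d=1$ in (\ref{alldiv}), we find that $\{1,\dots,e_p\}\subset S_p$ for $p\mid M$. As $|S_p|\le e_p$, this gives (\ref{initial}), and with it (T1). Condition (\ref{alldiv}) is now (T2), so $A$ is a tile. \qed

\bigskip
We will also need a bound for the total size of the prime powers that have to be examined.

\begin{lemma}\label{size}
If $A$ is a tile, then the number $N$ in (\ref{period}) satisfies $N<2^{2L+1}$.
\end{lemma}

\begin{proof}
We may suppose that $N>1$. By (T2), $\Phi_N$ divides $A(x)$, so $\phi(N)\le\deg A<2^L$, where $\phi$ is Euler's function. Now use the elementary inequality $N\le2\phi(N)^2$.
\end{proof}

\section{The algorithms}

We count bit operations on a random access machine with logarithmic cost for memory access. We use merge sort and the following standard facts \cite[Chapters 8--10]{GG}. For integers of total length $T$, each of these takes $\Ot(T)$ bit operations:
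\begin{itemize}
\item forming their product;
\item dividing one of them by another, with remainder;
\item reducing one of them modulo each of the others;
\item expanding one of them in a given base.
\end{itemize}

The two algorithms begin in the same way. Expanding every $t_i$ completely in every base $p\in\cP$ would cost an extra factor $|\cP|$, which may be as large as $L^{1-o(1)}$. Lemma \ref{size} allows us to avoid this.

\begin{lemma}\label{prepare}
In $\Ot(s+rL)$ bit operations one can deterministically either establish that $A$ is not a tile, or else verify that $|S_p|=e_p$ for all $p\in\cP$ and compute:

(i) the set $\cP$, the number $M$, and the sets $S_p$ for $p\in\cP$;

(ii) for each $i$, a label of $O(\log n)$ bits for the residue of $t_i$ modulo $M$;

(iii) for each $i$, each $p\in\cP$ and each $\alpha\in S_p$, labels of $O(\log n)$ bits for the residue of $t_i$ modulo $p^{\alpha-1}$, and for the residues of $t_i$ and $t_i+p^{\alpha-1}$ modulo $p^\alpha$.

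\noindent For each of these moduli, two labels are equal if and only if the residues are equal.
\end{lemma}

\begin{proof}
Translating $A$ so that $\min A=0$, and computing $m$, takes $\Ot(s+rL)$ operations. After this, $m$ and all the $t_i$ are less than $2^L$. We list the primes $p\le r$ by a sieve, and find each $e_p$ by expanding $m$ in base $p$. This gives $\cP$ and $M$ in $\Ot(rL)$ operations. Reducing the $t_i$ modulo $M$ and sorting the results gives (ii).

The sets $S_p$ are found in rounds, with a parameter $\beta=1,2,4,\dots$ and a set $\cU$ of unfinished primes. Initially $\cU=\cP$. At the start of each round we will have
\begin{equation}\label{budget}
\prod_{p\in\cU}p^\beta<2^{4L+2}.
\end{equation}
This holds for $\beta=1$, since the product then divides $m$.

In a round we reduce each $t_i$ modulo all the $p^\beta$ with $p\in\cU$, and expand the remainders in the corresponding bases. By (\ref{budget}) this takes $\Ot(L)$ operations for each $i$. For each $p\in\cU$ we sort the $n$ strings of $\beta$ digits lexicographically, beginning with the least significant digit, and record the lengths of the common prefixes of neighbouring strings. For every $\alpha\le\beta$, the residue classes modulo $p^{\alpha-1}$ and modulo $p^\alpha$ now form runs in the sorted list.

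One pass through the list therefore tests the condition of Lemma \ref{primepower}(a) for a given $\alpha$. Within a class modulo $p^{\alpha-1}$, the sums $\sigma_{p^\alpha}$ must be equal if all $p$ subclasses occur, and must be zero otherwise. The same pass produces the labels in (iii). If $t_i$ lies in the $c$-th run modulo $p^{\alpha-1}$ and its digit at $p^{\alpha-1}$ is $\delta$, we use $c$, $(c,\delta)$ and $(c,\delta+1\bmod p)$. These have $O(\log n)$ bits because $p\le r$. The work for $p$ is $\Ot(n\beta\log p)$, so by (\ref{budget}) the round costs $\Ot(nL)$.

At the end of the round we remove from $\cU$ every $p$ for which $e_p$ elements of $S_p$ have been found. Since $|S_p|\le e_p$, the set $S_p$ is then known. If $\cU$ is empty, we stop. Otherwise we compute $Q=\prod_{p\in\cU}p^\beta$. If $A$ is a tile, then by (T1) each $p\in\cU$ has $\max S_p>\beta$, so $Q\mid N$. By Lemma \ref{size} we may therefore reject $A$ if $Q\ge2^{2L+1}$. If $Q<2^{2L+1}$ we double $\beta$, and (\ref{budget}) continues to hold.

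As long as $\cU\ne\emptyset$, the bound (\ref{budget}) implies $\beta<4L+2$. Hence there are $O(\log(L+1))$ rounds.
\end{proof}

By Theorem \ref{identity}, it remains to decide whether $F=0$. Put $k=|\cP|$, and note that
\begin{equation}\label{levels}
k\le\sum_{p\in\cP}|S_p|\le\log_2m<L .
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{random}.}
Let $R$ be the least power of 2 with $R\ge2(k+1)$. Give the indeterminates in (\ref{F}) independent, uniformly distributed values in $\{0,\dots,R-1\}$. Accept if and only if the resulting value of $F$ is zero.

If $F=0$, we always accept. If $F\ne0$, then $F$ has degree at most $k+1$, and by the Schwartz--Zippel lemma \cite{Sch,Zip} we accept with probability at most $(k+1)/R\le1/2$.

By (\ref{levels}), the unexpanded expression (\ref{F}) contains $O(nL)$ occurrences of indeterminates. We sort these by the labels of Lemma \ref{prepare}, so that all occurrences of one indeterminate receive the same value. This takes $\Ot(nL)$ operations, and so does the evaluation of all the $W_p(t_i)$. Each of these values has absolute value at most $1+LR$. Thus each of the $n$ summands in (\ref{F}) is a product of integers of total length $\Ot(L)$, and $F$ is evaluated exactly in $\Ot(nL)$ operations. \qed

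\bigskip
In the deterministic algorithm we remove the factors $W_p$ one at a time. For $I\subset\{1,\dots,n\}$, a {\em class of $I$ modulo $q$} is a set $\{i\in I:\ t_i\equiv u\ (\mathrm{mod}\ q)\}$, possibly empty. If $(z_i)_{i\in I}$ are elements of a vector space over the rationals, we write $z(J)=\sum_{i\in J}z_i$ for $J\subset I$. We call $z$ {\em $p$-balanced} if
\begin{itemize}
\item $z(I)=0$, and
\item for each $\alpha\in S_p$ and each class of $I$ modulo $p^{\alpha-1}$, the sum of $z$ is the same on all $p$ of its subclasses modulo $p^\alpha$.
\end{itemize}

\begin{lemma}\label{eliminate}
Let $p\in\cP$ and $\emptyset\ne I\subset\{1,\dots,n\}$. There are pairs $(I_\nu,J_\nu)$ of disjoint subsets of $I$ such that:

(a) the sets $I_\nu$ are nonempty and partition $I$;

(b) $|J_\nu|\le\min\{|I_\nu|,\ |I|/p\}$ for all $\nu$;

(c) a family $(z_i)_{i\in I}$ is $p$-balanced if and only if $z(I_\nu)=z(J_\nu)$ for all $\nu$.

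\noindent The pairs are found by sorting $|S_p|$ lists of at most $|I|$ labels each.
\end{lemma}

\begin{proof}
Write $S_p=\{\alpha_1>\alpha_2>\dots>\alpha_e\}$, and put $K_0=I$. At step $j=1,\dots,e$ we consider each nonempty class of $K_{j-1}$ modulo $p^{\alpha_j-1}$. Among its $p$ subclasses modulo $p^{\alpha_j}$ we choose one of least cardinality, say $J$, which may be empty. For every other nonempty subclass $I'$ we output the pair $(I',J)$. We let $K_j$ be the union of the chosen subclasses $J$. Finally, if $K_e\ne\emptyset$, we output $(K_e,\emptyset)$.

The first members of the pairs output at step $j$ partition $K_{j-1}\setminus K_j$, which gives (a). Part (b) holds because $J$ is a smallest one among $p$ disjoint subsets of $I$.

For (c), let $(\mathrm E_j)$ be the statement that $z(I')=z(J)$ for all pairs output at step $j$. If a subclass other than $J$ is empty, then so is $J$. Hence $(\mathrm E_j)$ says precisely that in each class of $K_{j-1}$ modulo $p^{\alpha_j-1}$, the sum of $z$ is the same on all $p$ subclasses. In that case
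\begin{equation}\label{scale}
z(B\cap K_{j-1})=p\,z(B\cap K_j)
\end{equation}
for every class $B$ of $I$ modulo $p^{\alpha_j-1}$. By summation, (\ref{scale}) then holds for every class $B$ of $I$ modulo $p^\gamma$ with $0\le\gamma<\alpha_j$.

Suppose that $(\mathrm E_1),\dots,(\mathrm E_{j-1})$ hold. By (\ref{scale}), we have $z(B)=p^{j-1}z(B\cap K_{j-1})$ for every class $B$ of $I$ modulo $p^{\alpha_j}$. So the balancing condition for $\alpha_j$ is equivalent to $(\mathrm E_j)$. By induction, the balancing conditions for all $\alpha\in S_p$ hold if and only if all the $(\mathrm E_j)$ do. In that case (\ref{scale}) with $\gamma=0$ gives $z(I)=p^ez(K_e)$, so $z(I)=0$ if and only if $z(K_e)=0$.
\end{proof}

By (a) and (b), the sets $I_\nu\cup J_\nu$ have total size at most $2|I|$. When $p$ is large, a substantial increase in size is possible only if $I$ is broken into small pieces. The next lemma makes this precise.

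\begin{lemma}\label{convex}
Let $y\ge4$ and $\theta=1+1/(\log_2y-1)$, so that $1<\theta\le2$. The pairs of Lemma \ref{eliminate} satisfy
\[
\sum_\nu|I_\nu\cup J_\nu|^\theta\le
\begin{cases}
4\,|I|^\theta&\hbox{if } p<y,\\
(1+1/p)^2\,|I|^\theta&\hbox{if } p\ge y.
\end{cases}
\]
\end{lemma}

\begin{proof}
The left side is always at most $(2|I|)^\theta\le4|I|^\theta$. Let $p\ge y$. We claim that
\begin{equation}\label{chord}
\big(x+\min\{x,1/p\}\big)^\theta\le(1+1/p)^\theta\,x\qquad(0\le x\le1).
\end{equation}
The choice of $\theta$ gives $2^\theta=y^{\theta-1}$. Hence for $x\le1/p$ the left side equals $(yx)^{\theta-1}x$, which is at most $x$. On $[1/p,1]$ the left side is convex, the right side is linear, and (\ref{chord}) holds at both endpoints. This proves (\ref{chord}). Now take $x=|I_\nu|/|I|$, use Lemma \ref{eliminate}(b), and sum over $\nu$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{determ}.}
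A {\em test} is a nonempty set $I\subset\{1,\dots,n\}$ together with signs $c_i=\pm1$ for $i\in I$. We maintain a set of primes $\cQ\subset\cP$ and a list of tests, with the following property: $F=0$ if and only if
\begin{equation}\label{test}
\sum_{i\in I}c_i\prod_{p\in\cQ}W_p(t_i)=0
\end{equation}
for every test on the list. Initially $\cQ=\cP$, and the tests are the nonempty classes of $\{1,\dots,n\}$ modulo $M$, with $c_i=\eps_i$. The property holds because the sums (\ref{test}) are the coefficients of the $X_u$ in $F$.

Choose $p\in\cQ$. For a given test put
\[
z_i=c_i\prod_{p'\in\cQ\setminus\{p\}}W_{p'}(t_i)\qquad(i\in I).
\]
These polynomials involve none of the $Y_{p^\alpha,u}$. Regard the left side of (\ref{test}) as a polynomial in the $Y_{p^\alpha,u}$. Its constant term is $z(I)$. For $\alpha\in S_p$, the coefficient of $Y_{p^\alpha,u}$ is the difference between the sums of $z$ over the classes of $u$ and of $u-p^{\alpha-1}$ modulo $p^\alpha$. Thus (\ref{test}) holds if and only if $z$ is $p$-balanced.

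We delete $p$ from $\cQ$. We replace each test by the tests $I_\nu\cup J_\nu$ of Lemma \ref{eliminate}, with the signs $c_i$ on $I_\nu$ and $-c_i$ on $J_\nu$. By part (c) of that lemma, the property is preserved. The polynomials $z_i$ are never computed, since the new tests depend only on the labels. Once $\cQ$ is empty, (\ref{test}) reads $\sum_{i\in I}c_i=0$, which we check directly.

Let $T$ be the largest value that $\sum|I|$, summed over the list, takes during this process. By Lemma \ref{eliminate} and (\ref{levels}), the cost after Lemma \ref{prepare} is $\Ot(rL+T\log m)$. Each prime at most doubles $\sum|I|$, so
\[
T\le2^kn\le2^{\omega(m)}n .
\]

For the other bound, let $n$ be large and apply Lemma \ref{convex} with $y=\log n/\log\log n$. Initially $\sum|I|^\theta\le n^\theta$, and at every stage $\sum|I|\le\sum|I|^\theta$. Therefore
\[
T\le n^\theta\,4^{\pi(y)}\prod_{p\le r}\Big(1+\frac1p\Big)^2,
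\]
where $\pi(y)$ is the number of primes up to $y$. The last product is $O(\log^2r)$ by Mertens' theorem, and $\pi(y)=o(\log n/\log\log n)$. Moreover
\[
n^{\theta-1}=2^{\log n/(\log y-\log2)}=2^{(1+o(1))\log n/\log\log n}.
\]
Since $n=2r$, we conclude that $T=O(\kappa r)$. The remaining assertions follow from $\log_2m<L$, and from $r=m$ in the case of a list. \qed

\end{document}
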